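\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathscr T}
\newcommand{\xx}{\mathbf x}
\newcommand{\dd}{\mathbf d}
\newcommand{\tD}{\widetilde D}
\renewcommand{\Re}{\operatorname{Re}}

\title{Lipschitz stability of an inverse conductivity problem\\
with one Cauchy data pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hanke has shown that a polygonal inclusion of known conductivity in a planar
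body depends Lipschitz continuously on the voltages produced by two specially
chosen boundary currents. We prove Lipschitz stability from a single current,
for the polygon and for its conductivity. Any current with a jump
discontinuity will do, in particular every nonzero piecewise constant one, and
the voltage is needed only on an arbitrarily short arc. The linearized forward
map turns out to be injective for every nonzero current, so that locally the
estimate requires no further hypothesis. Globally some hypothesis is
necessary: two concentric squares with different conductivities can share two
linearly independent Cauchy data pairs.
\end{abstract}

\noindent\textbf{AMS subject classifications.} 35R30, 35J25, 30E25

\section{Introduction}
Let a current $f$ with zero mean be injected through the boundary of a planar
body $\Omega$. The resulting potential $u$ solves
\begin{equation}\label{pde}
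 \nabla\cdot(\sigma\nabla u)=0\quad\text{in }\Omega,\qquad
 \partial_\nu u=f\quad\text{on }\partial\Omega .
\end{equation}
We are concerned with conductivities of the form
\begin{equation}\label{sigma}
 \sigma=\begin{cases}k&\text{in }D,\\ 1&\text{in }\Omega\setminus\overline D,\end{cases}
\end{equation}
where $D$ is a polygon, not necessarily convex, and $0<k\ne1$. The task is to
find $D$ and $k$ from the boundary values of $u$ for one current $f$.

The classical uniqueness results take $k$ to be known. Friedman and
Isakov~\cite{FI} determined a convex polygon from one measurement if its
distance from $\partial\Omega$ exceeds its diameter. Barcel\'o, Fabes, and
Seo~\cite{BFS} replaced this distance condition by a special choice of the
current. Seo~\cite{Seo} treated nonconvex polygons with two currents, which
have to be such that
\begin{equation}\label{seo}
 \{x\in\partial\Omega: f(x)\ge0\}\ \text{ is connected}
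\end{equation}
for every $f$ in their span.

As for stability, Bellout, Friedman, and Isakov~\cite{BFI} obtained local
estimates from one suitably chosen current. Liu and Tsou~\cite{LT} proved an
estimate of logarithmic type for convex polygons under an admissibility
condition on the potential at the vertices. With the full Dirichlet-to-Neumann
map as data, global Lipschitz stability is due to Beretta and
Francini~\cite{BF} for known $k$, and to Dai~\cite{Dai} for unknown $k$.
Our starting point is the theorem of Hanke~\cite{Han} that, for known $k$,
Seo's two currents already give a global Lipschitz estimate. (In its arXiv
version this theorem is stated for piecewise constant currents; the proof
covers piecewise continuous ones.)

Very recently Harrach~\cite{Har} proved that a generic current distinguishes
all piecewise polynomial conductivities on polyhedral subdivisions, in any
dimension. Alberti, Sanna, and Santacesaria~\cite{ASS} gave a general criterion
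under which one random experiment almost surely yields Lipschitz stability on
compact subsets of finite-dimensional manifolds. These results apply to much
wider classes of unknowns than ours. Since they rest on Baire category or on
probability, however, they do not tell whether a given current works, such as
a constant inflow through one electrode and a constant outflow through another.

Here we prove that \emph{every} current with a jump determines both $D$ and $k$
with global Lipschitz stability, from the voltage on any boundary arc
(Theorem~\ref{thm:main}). For piecewise constant currents this removes from
Hanke's theorem the second measurement, the condition~\eqref{seo}, and the
knowledge of $k$. More generally, the theorem applies to each current which, at
some boundary point, has no convergent expansion in real powers. For all other
nonzero currents we obtain the same estimate for pairs of inclusions that are
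close to each other. One would like to have the global estimate for every
nonzero current, but this is false, even for two squares in a disk
(Theorem~\ref{thm:counter}).

When $k$ is known we show in addition that one piecewise continuous current
with the property~\eqref{seo} suffices, unless $k$ belongs to an explicit
countable set (Theorem~\ref{thm:known}). We have not been able to decide whether
for known $k$ an arbitrary nonzero current determines every polygon. As
in~\cite{Han}, our constants come from compactness and are not explicit.

The passage from uniqueness and linearized uniqueness to a Lipschitz estimate
is the one of~\cite{BV,Bou,Han}. The new ingredients are the two uniqueness
proofs. Reflection across the edges of a polygon goes back to~\cite{FI}; we
observe that if two configurations have the same data, then the potential can
be continued indefinitely by reflections which never leave the region where the
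two configurations differ. For the linearized problem we follow Hanke in
comparing the expansions of the shape derivative along the two edges at a
vertex. We do so for all exponents at once, in a complex formulation like the
one used by Alessandrini, Isakov, and Powell~\cite{AIP} for local uniqueness,
and we exclude the remaining case by a maximum principle.

Section~\ref{sec:forward} collects what we need about the forward problem.
Uniqueness is proved in Section~\ref{sec:unique}, and the linearized problem is
treated in Section~\ref{sec:linear}. Section~\ref{sec:lip} contains the main
theorem and the counterexample, and Section~\ref{sec:known} deals with a known
conductivity.

\section{The forward problem for a polygonal inclusion}\label{sec:forward}
We identify $\R^2$ with $\C$. Throughout, $\Omega$ is a bounded simply connected
domain with $C^\infty$ boundary, $\Sigma$ is a nonempty relatively open subset
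of $\partial\Omega$, and $f\ne0$ belongs to the space
$L^2_\diamond(\partial\Omega)$ of real square integrable functions with zero
mean. The weak solution $u\in H^1(\Omega)$ of~\eqref{pde} is normalized by
$\int_\Sigma u\,ds=0$.

An \emph{admissible polygon} $D$ is the interior of a simple closed polygonal
line in $\Omega$. Its vertices $x_1,\dots,x_n$ are numbered counterclockwise,
and its interior angles lie in $(0,2\pi)\setminus\{\pi\}$. Edges are understood
to be relatively open. For $\sigma$ as in~\eqref{sigma} we put
\[
 \Lambda_f(D,k)=u|_\Sigma\in L^2(\Sigma).
\]
More generally, we call $\sigma$ a \emph{polygonal conductivity} if it equals
one near $\partial\Omega$ and is a positive constant on each component of
$\Omega\setminus E$, where $E\subset\Omega$ is a finite union of compact line
segments.

\medskip\noindent\textbf{Behavior at an edge.}
Let $\sigma$ be polygonal, with values $\sigma^\pm$ on the two sides of an edge.
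Let $u^\pm$ be the corresponding restrictions of $u$, and let $R$ be the
reflection in the line containing the edge. On the $+$ side,
$u^+-u^-\circ R$ has zero Dirichlet data on the edge, and
$\sigma^+u^++\sigma^-u^-\circ R$ has zero Neumann data. Hence $u^+$ and $u^-$
extend harmonically across the edge. A comparison of Cauchy data gives
\begin{equation}\label{refl}
 u^-=\frac{1+q}2\,u^++\frac{1-q}2\,u^+\circ R,\qquad q=\frac{\sigma^+}{\sigma^-}.
\end{equation}
In other words, crossing the edge preserves the even part and multiplies the
odd part by $q$.

\medskip\noindent\textbf{Behavior at a point.}
A \emph{generalized power series} at $p\in\C$ is a series
\[
 P(z)=\sum_\gamma a_\gamma(z-p)^\gamma,\qquad a_\gamma\in\C,
\]
whose exponents are nonnegative real numbers without a finite accumulation
point, and for which $\sum|a_\gamma|r^\gamma<\infty$ for some $r>0$. For any
branch of $\arg(z-p)$ it is holomorphic for $0<|z-p|<r$ and may be
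differentiated termwise. Its coefficients are determined by its values on a ray.

Near any $p\in\Omega$ a polygonal conductivity depends only on the polar angle
$\theta$. Separation of variables gives
$u=\sum_j\beta_jr^{\gamma_j}y_j(\theta)$ with
$\sum\beta_j^2r_0^{2\gamma_j}<\infty$ for some $r_0>0$, where the $y_j$ are the
normalized periodic eigenfunctions of $-(\sigma y')'=\gamma^2\sigma y$;
cf.~\cite{BFI}. By the min-max principle $\gamma_j$ grows linearly in $j$. On
each interval where $\sigma$ is constant, $y_j$ is a combination of
$\cos\gamma_j\theta$ and $\sin\gamma_j\theta$ with coefficients bounded in $j$.
Therefore
\begin{equation}\label{local}
 u=\Re P\quad\text{near $p$ in each sector where $\sigma$ is constant,}
\end{equation}
with a generalized power series $P$ at $p$ that depends on the sector.

\medskip\noindent\textbf{Complex potentials.}
Now let $\sigma$ be given by~\eqref{sigma}. Define the stream function
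$v\in H^1(\Omega)$ by $\nabla v=\sigma(-u_y,u_x)$ and
$\int_{\partial\Omega}v\,ds=0$. Its trace on $\partial\Omega$ is a primitive of
$f$, and so does not depend on $(D,k)$. The functions
\[
 F=u+iv\ \text{ in }\Omega\setminus\overline D,\qquad
 G=\frac{1+k}2\Bigl(u+\frac ik\,v\Bigr)\ \text{ in }D
\]
are holomorphic, extend holomorphically across the edges, and satisfy
\begin{equation}\label{conj}
 F=G+\mu\overline G\quad\text{on }\partial D,\qquad
 \mu=\frac{1-k}{1+k},\quad 0<|\mu|<1 .
\end{equation}

Given a vertex with angle $\alpha$, we move it to the origin by a rigid motion
such that $D$ is locally the sector $0<\arg z<\alpha$. By~\eqref{local},
\begin{equation}\label{series}
\begin{aligned}
 G(z)&=G(0)+\sum_{\gamma>0} b_\gamma z^\gamma, &&0\le\arg z\le\alpha,\\
 F(z)&=F(0)+\sum_{\gamma>0} c_\gamma z^\gamma, &&\alpha\le\arg z\le2\pi .
\end{aligned}
\end{equation}
On the two edges~\eqref{conj} reads
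\begin{equation}\label{bc}
 c_\gamma e^{2\pi i\gamma}=b_\gamma+\mu\overline{b_\gamma},\qquad
 c_\gamma=b_\gamma+\mu\overline{b_\gamma}\,e^{-2i\gamma\alpha}.
\end{equation}
Thus $b_\gamma\ne0$ if and only if $c_\gamma\neq0$. We denote the set of these
$\gamma$ by $S$ and call it the \emph{spectrum} of $u$ at the vertex.
Eliminating $c_\gamma$ we find
\begin{equation}\label{phase}
 b_\gamma\,(e^{2\pi i\gamma}-1)=\mu\overline{b_\gamma}\,(1-\omega_\gamma),
 \qquad \omega_\gamma=e^{2i\gamma(\pi-\alpha)},
\end{equation}
and taking absolute values we recover the well-known equation
\begin{equation}\label{exp}
 |\sin\gamma\pi|=|\mu|\,|\sin\gamma(\pi-\alpha)|,\qquad\gamma\in S .
\end{equation}
Since $0<|\pi-\alpha|<\pi$, it implies that every $\gamma\in S$ satisfies
\begin{equation}\label{facts}
 \gamma>\tfrac12,\qquad \gamma\ne1,\qquad |\sin\gamma\pi|<1,\qquad
 \text{and}\quad \gamma\alpha\in\pi\Z\ \text{ if }\gamma\in\N .
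\end{equation}

\begin{lemma}\label{lem:inf}
The spectrum is infinite at every vertex.
\end{lemma}

\begin{proof}
Suppose that the sum for $F$ in~\eqref{series} is finite. Continuation along a
loop in $\Omega\setminus\overline D$ which winds once around $D$ leaves $F$
unchanged and multiplies $c_\gamma$ by $e^{2\pi i\gamma}$. Hence $S\subset\N$, and
$F$ is a polynomial. Then the spectrum consists of integers at every vertex.
By~\eqref{facts}, $F$ is invariant under the rotation about each vertex by twice
its interior angle. The commutator of two nontrivial rotations with different
centers is a nontrivial translation. So $F$ is a periodic polynomial, hence
constant, which contradicts $f\ne0$.
\end{proof}

\noindent\textbf{Differentiability.}
The vectors $\xx=(x_1,\dots,x_n,k)$ which describe admissible $n$-gons and
conductivities $0<k\neq1$ form an open subset of $\C^n\times\R$, and we also
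write $\Lambda_f(\xx)$ for the data. Differentiability with respect to the
vertices is known~\cite{BFV,Han2}. We derive it in the form that we need.

Fix $\xx$. For $\dd\in\C^n$ choose a Lipschitz function $h:\Omega\to\C$ with
compact support, depending linearly on $\dd$, which is affine on each edge and
satisfies $h(x_j)=d_j$. For small $\dd$ the map $\Phi=\mathrm{id}+h$ is a
bi-Lipschitz homeomorphism of $\Omega$ which takes $D$ onto the polygon with
vertices $x_j+d_j$. Let $J$ be its Jacobian matrix. The potential for the
parameters $\xx+(\dd,\dot k)$, composed with $\Phi$, is the solution $U$
of~\eqref{pde} with $\sigma$ replaced by
\[
 A=(\sigma+\dot k\chi_D)\,(\det J)\,J^{-1}J^{-\top}.
\]
Its stream function, composed with $\Phi$, has as gradient the field $A\nabla U$
rotated by $\pi/2$. Since $A\in L^\infty$ depends smoothly on $(\dd,\dot k)$, so
do both functions as elements of $H^1(\Omega)$. In particular,
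$\xx\mapsto\Lambda_f(\xx)$ is continuously differentiable.

Let $F_t,G_t$ belong to the parameters $\xx+t(\dd,\dot k)$, let
$\Phi_t=\mathrm{id}+th$, and let $\dot F\in H^1(\Omega\setminus\overline D)$ and
$\dot G\in H^1(D)$ be the derivatives of $F_t\circ\Phi_t$ and $G_t\circ\Phi_t$ at
$t=0$. Differentiating the identity
$\partial_{\bar z}(F_t\circ\Phi_t)\,\partial_z\Phi_t
=\partial_z(F_t\circ\Phi_t)\,\partial_{\bar z}\Phi_t$ we get
$\partial_{\bar z}\dot F=F'\partial_{\bar z}h$, and likewise for $G$. Hence
\begin{equation}\label{holo}
 \dot F-hF'\quad\text{and}\quad\dot G-hG'\quad\text{are holomorphic.}
\end{equation}
Moreover, $\dot F$ is real on $\partial\Omega$, and with
$\dot\mu=-2\dot k/(1+k)^2$ we have
\begin{equation}\label{dot}
 \dot F|_\Sigma=\Lambda_f'(\xx)(\dd,\dot k),\qquad
 \dot F=\dot G+\mu\overline{\dot G}+\dot\mu\,\overline G\quad\text{on }\partial D .
\end{equation}

\section{The inverse problem with one probing current}\label{sec:unique}
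We call $f$ \emph{expandable} if for every $p\in\partial\Omega$ there is a
generalized power series $P$ at $p$ such that
\[
 f=\partial_\nu\Re P=\Re(\nu P')\qquad\text{a.e.\ on $\partial\Omega$ near $p$.}
\]
Here $\arg(z-p)$ is taken to be continuous on $\overline\Omega\setminus\{p\}$
near $p$. This property involves only $f$ and $\Omega$, and it is easily
violated. We say that $f$ has a \emph{jump} at $p$ if its one-sided limits at
$p$ exist, are finite, and differ.

\begin{lemma}\label{lem:jump}
The current $f$ is not expandable in either of the following cases:
\begin{itemize}
\item[(a)] $f$ has a jump; for example, $f$ is piecewise constant;
\item[(b)] $\partial\Omega$ is analytic, and $f$ is of class $C^\infty$ but not
analytic.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $f=\Re(\nu P')$ near a point $p$ where $f$ jumps or fails to be
analytic, respectively. Then $P$ is not an ordinary power series. Let $\gamma$ be
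its smallest noninteger exponent with $a_\gamma\ne0$, and let $P_0$ be the
polynomial formed by the preceding terms. The one-sided limits of
\[
 |z-p|^{1-\gamma}\bigl(f-\Re(\nu P_0')\bigr)(z)
\]
at $p$ are $\Re w$ and $\Re(we^{i\pi(\gamma-1)})$ for some $w\ne0$, and they do
not both vanish. In case (b) this contradicts Taylor's theorem. In case (a) it
forces $\gamma>1$, because $f$ is bounded near $p$. But then $P'$ is continuous
at $p$, and there is no jump.
\end{proof}

\begin{theorem}\label{thm:unique}
Assume that $f$ is not expandable. If the potentials $u_1,u_2$ of two polygonal
conductivities $\sigma_1,\sigma_2$ agree on $\Sigma$, then $\sigma_1=\sigma_2$
almost everywhere.
\end{theorem}

\begin{proof}
We assume that $\sigma_1\ne\sigma_2$, fix $p\in\partial\Omega$, and show that $f$
has an expansion at $p$.

\emph{Step 1: Active cells.}
Choose one set $E$ for both conductivities, and regard it as a plane graph with
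a finite set $Y$ of nodes and straight open edges. The components of
$\Omega\setminus E$ are called cells. A cell is \emph{inactive} if
$\sigma_1=\sigma_2$ and $u_1=u_2$ on it, and \emph{active} otherwise. Active cells
exist by assumption. As $\partial\Omega$ is connected, only one cell borders on
it. This cell is inactive, because $u_1-u_2$ has zero Cauchy data on $\Sigma$.
So the closures of the active cells lie in $\Omega$.

Consider an edge with reflection $R$ whose $+$ side is active. We claim that
near this edge, for $j=1,2$,
\begin{equation}\label{closed}
 u_j^+\in
 \begin{cases}
  \operatorname{span}\{u_j^-,\ u_j^+\circ R\}&\text{if the $-$ side is active,}\\
  \operatorname{span}\{u_1^+\circ R,\ u_2^+\circ R\}&\text{if the $-$ side is inactive.}
 \end{cases}
\end{equation}
The first line follows from~\eqref{refl}. In the second case let $w_e$ and $w_o$
be the even and odd parts of $u_1^-=u_2^-$, so that $u_j^+=w_e+w_o/q_j$ with
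$q_j=\sigma_j^+/\sigma_j^-$. If $q_1$ were equal to $q_2$, the $+$ side would be
inactive. Hence $\operatorname{span}\{u_1^+,u_2^+\}=\operatorname{span}\{w_e,w_o\}$,
and this space is invariant under composition with $R$. This
proves~\eqref{closed}. Its point is that the continuation of $u_j^+$ beyond the
edge is expressed by values of $u_1$ and $u_2$ in active cells only.

Let $\T$ be the countable group of isometries generated by the reflections in
the edges. For $x\in\C\setminus\T Y$ let $\M_x$ be the real span of all germs at
$x$ of the form $w\circ T$, where $T\in\T$ and
\begin{itemize}
\item either $Tx$ lies in an active cell, and $w\in\{u_1,u_2\}$,
\item or $Tx$ lies on an edge, and $w$ is the harmonic extension of $u_1$ or
$u_2$ from an active side of that edge.
\end{itemize}
If $R\in\T$ fixes $x$, then $\M_x$ is invariant under composition with $R$.

\emph{Step 2: A path to $p$.}
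Choose a polygonal path $\zeta:[0,L]\to\C$, parametrized by arc length, which
starts in an active cell and ends at $p$, such that
\begin{itemize}
\item $\zeta(t)\in\Omega\setminus\T Y$ for $t<L$;
\item the initial point and the corners of $\zeta$ do not lie in $\T E$;
\item no segment of $\zeta$ is parallel to the image of an edge under $\T$.
\end{itemize}
To obtain it, take a polygonal path through $\Omega$ that arrives at $p$
transversally to $\partial\Omega$. Shift its corners and its initial point
slightly, one after another, beginning next to $p$; each of them only has to
avoid countably many lines. For every $T\in\T$ the path $T\zeta$ then meets $E$ at
finitely many times $t<L$, and each time it crosses an edge transversally.

Call a harmonic germ at $\zeta(t)$, $t<L$, \emph{good} if it can be continued
along $\zeta|_{[t,L)}$, if the continuation belongs to $\M_{\zeta(s)}$ for all
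$s\in[t,L)$, and if for $s$ close to $L$ it is the real part of a generalized
power series at $p$. The good germs at $\zeta(t)$ form a vector space.

\emph{Step 3: Every germ in $\M_{\zeta(t)}$ is good.}
A \emph{state} is a triple $(t,T,j)\in[0,L)\times\T\times\{1,2\}$ such that
$T\zeta(s)$ lies in an active cell for all $s>t$ close to $t$. Its germ is that
of $u_j\circ T$ at these points $\zeta(s)$, continued back to $\zeta(t)$.
By~\eqref{closed} the germs of the states with first entry $t$ span
$\M_{\zeta(t)}$. So it suffices to show that there is no \emph{bad} state, that
is, no state whose germ fails to be good.

Let $(t,T,j)$ be a state. If $T\zeta$ does not meet $E$ during $(t,L)$, then it
stays in an active cell, so that $Tp\in\Omega$. The expansion~\eqref{local} of
$u_j$ at $Tp$ shows that the germ is good; if $T$ reverses the orientation, the
series has to be conjugated. Otherwise let $t'\in(t,L)$ be the first time at
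which $T\zeta$ meets an edge, and let $R$ be the reflection in this edge.
By~\eqref{closed}, the continuation of the germ to $\zeta(t')$ is a linear
combination of the germs of two states of the form $(t',T,\cdot)$ or
$(t',RT,\cdot)$. If the original state is bad, then so is one of these.

A bad state would therefore produce an infinite sequence of states
$(t_m,T_m,j_m)$, with $t_m$ increasing strictly to some $t_*\le L$, such that
\[
 y_m:=T_m\zeta(t_m)=T_{m-1}\zeta(t_m)
\]
lies on an edge $e_m$ with reflection $R_m$, and $T_m\in\{T_{m-1},R_mT_{m-1}\}$.
Since $|y_{m+1}-y_m|\le t_{m+1}-t_m$, the points $y_m$ converge to some $y$.
There are only finitely many edges, so $y\in\overline{e_m}$ and $R_my=y$ for all
large $m$. Hence $x=T_m^{-1}y$ is eventually independent of $m$. From
$|\zeta(t_m)-x|=|y_m-y|\to0$ we get $x=\zeta(t_*)$. For large $m$ the path $\zeta$
is straight on $[t_m,t_*]$, and $T_m$ maps this piece onto the segment
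$[y_m,y]\subset\overline{e_m}$. This contradicts the choice of the directions of
$\zeta$.

\emph{Step 4: Conclusion.}
We now follow the potential $u_1$ itself along $\zeta$. At $t=0$ its germ belongs
to $\M_{\zeta(t)}$. By Step~3 this remains true up to the next crossing of an
edge. It remains true after the crossing by~\eqref{refl}, since $\M_{\zeta(t)}$ is
invariant under the reflection in that edge. After finitely many crossings we
conclude from Step~3 that $u_1=\Re P$ near the final piece of $\zeta$, with a
generalized power series $P$ at $p$. By unique continuation this holds at all
points of $\Omega$ near $p$, and so $f=\partial_\nu\Re P$ on $\partial\Omega$ near
$p$. As $p$ was arbitrary, $f$ is expandable, contrary to our assumption.
\end{proof}

\section{The linearized inverse problem}\label{sec:linear}
The next result needs no assumption on the current other than $f\neq0$.

\begin{theorem}\label{thm:linear}
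For every admissible polygon, every $0<k\ne1$, and every
$f\in L^2_\diamond(\partial\Omega)\setminus\{0\}$, the derivative
$\Lambda_f'(\xx):\C^n\times\R\to L^2(\Sigma)$ is injective.
\end{theorem}

\begin{proof}
Let $\Lambda_f'(\xx)(\dd,\dot k)=0$. We shall use repeatedly that a holomorphic
function on a domain vanishes identically if it is of class $H^1$ near a smooth
boundary arc and has zero trace there. Indeed, its extension by zero is
holomorphic.

\emph{Step 1: A boundary identity.}
By~\eqref{holo} and~\eqref{dot}, and since $h=0$ near $\partial\Omega$, we have
$\dot F=hF'$ in $\Omega\setminus\overline D$. Put $\varphi=\dot G-hG'$. On an edge
let $\tau$ be the counterclockwise unit tangent, so that $\nu=-i\tau$, and write
$h=(h_\tau-ih_\nu)\tau$ with real $h_\tau,h_\nu$. From~\eqref{conj} we have
$F'\tau=G'\tau+\mu\overline{G'\tau}$. Hence~\eqref{dot} becomes
\[
 \varphi+\mu\overline\varphi
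 =hF'-hG'-\mu\overline{hG'}-\dot\mu\,\overline G
 =-2i\mu h_\nu\,\partial_\tau\overline G-\dot\mu\,\overline G .
\]
We subtract $\mu$ times the conjugate equation and use
$\overline F=\overline G+\mu G$. It follows that the function
$\psi=\frac{i}{2\mu}\bigl((1-\mu^2)\varphi-2\mu\dot\mu\,G\bigr)$, which is
holomorphic in $D$ and of class $H^1$ away from the vertices, satisfies
\begin{equation}\label{psi}
 \psi=h_\nu\,\partial_\tau\overline F-i\kappa\overline F\quad\text{on every edge},
 \qquad\kappa=\frac{\dot\mu}{2\mu}.
\end{equation}
This trace is real analytic, so $\psi$ extends holomorphically across the edges.

If $\dd=0$, then $h=0$, and $\psi+i\kappa(\overline G+\mu G)$ is a harmonic
function in $H^1_0(D)$. It therefore vanishes, and applying $\partial_{\bar z}$
gives $\kappa\overline{G'}=0$. By Lemma~\ref{lem:inf}, $G$ is not constant, so
$\dot k=0$. It remains to rule out $\dd\ne0$.

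\emph{Step 2: A vertex that moves.}
Take a vertex at which $h\ne0$, and use the coordinates of~\eqref{series} with
$r=|z|$. There are real numbers $a_1,a_2,m_1,m_2$ such that
\[
 h_\nu\partial_\tau=(a_1+m_1r)\,\partial_r\ \text{ for }\arg z=0,\qquad
 h_\nu\partial_\tau=(a_2+m_2r)\,\partial_r\ \text{ for }\arg z=\alpha .
\]
The normals of the two edges are linearly independent, so $(a_1,a_2)\ne(0,0)$.
Each edge determines $\psi$ through~\eqref{psi}. For small $|z|$ and
$0\le\arg z\le\alpha$ we thus obtain two representations,
\begin{equation}\label{two}
\begin{aligned}
 \psi(z)+i\kappa\overline{F(0)}
 &=\sum_{\gamma\in S}\overline{c_\gamma}\,e^{-2\pi i\gamma}
   \bigl(a_1\gamma z^{\gamma-1}+(m_1\gamma-i\kappa)z^\gamma\bigr)\\
 &=\sum_{\gamma\in S}\overline{c_\gamma}\,e^{-2i\gamma\alpha}
   \bigl(a_2e^{i\alpha}\gamma z^{\gamma-1}+(m_2\gamma-i\kappa)z^\gamma\bigr).
\end{aligned}
\end{equation}
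Comparing coefficients we find for $\gamma\in S$ that
\begin{align}
 a_1&=a_2e^{i\alpha}\omega_\gamma&&\text{if }\gamma-1\notin S,\label{first}\\
 m_1\gamma-i\kappa&=\omega_\gamma(m_2\gamma-i\kappa)&&\text{if }\gamma+1\notin S.\label{second}
\end{align}
Equation~\eqref{first} for $\gamma=\min S$ shows that $|a_1|=|a_2|\ne0$. Put
\[
 \omega=\frac{a_1}{a_2}\,e^{-i\alpha}=\pm e^{-i\alpha}\notin\R .
\]

We claim that no two elements of $S$ differ by one. Otherwise let $\gamma$ be the
smallest element of $S$ with $\gamma+1\in S$. Then $\gamma-1\notin S$, so
$\omega_\gamma=\omega$ and $\omega_{\gamma+1}=\omega e^{-2i\alpha}$. The left-hand
side of~\eqref{exp} is the same for $\gamma$ and $\gamma+1$, and therefore
$\Re\omega_{\gamma+1}=\Re\omega_\gamma$. This means that
\[
 0=\cos\alpha-\cos3\alpha=4\cos\alpha\sin^2\alpha .
\]
Hence $|\pi-\alpha|=\pi/2$ and $e^{\pm i\gamma\pi}=\omega\in\{i,-i\}$. But then
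$|\sin\gamma\pi|=1$, contrary to~\eqref{facts}.

Consequently \eqref{first} and~\eqref{second} hold for all $\gamma\in S$, and
they give
\[
 \omega_\gamma=\omega,\qquad (m_1-\omega m_2)\,\gamma=i\kappa(1-\omega).
\]
Since $S$ is infinite and $\omega$ is not real, we conclude that
$\kappa=m_1=m_2=0$. Furthermore,
$e^{i(2\gamma-1)(\pi-\alpha)}=-e^{i\alpha}\omega_\gamma$ is real. So
$(2\gamma-1)|\pi-\alpha|$ is a positive multiple of $\pi$, which implies that
\begin{equation}\label{big}
 \gamma>1\qquad\text{for all }\gamma\in S .
\end{equation}
We have seen that $h_\nu$ is a nonzero constant on each of the two edges.
Hence the neighboring vertices move as well. Going around $\partial D$ we find
that $h_\nu$ is a nonzero constant on every edge, and that~\eqref{big} holds at
every vertex.

\emph{Step 3: A maximum principle.}
Let $W$ be a primitive of $\psi G'$ in $D$. It extends holomorphically across
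the edges. At a vertex, with $\gamma=\min S$, we get from~\eqref{series}
and~\eqref{two} that
\begin{equation}\label{Wvertex}
 W(0)-W(z)=Cz^{2\gamma-1}(1+o(1)),\qquad C\ne0,
\end{equation}
together with the corresponding formula for $W'$. So $W$ is continuous on
$\overline D$ and not constant. On the edges, \eqref{psi} with $\kappa=0$ gives
\begin{equation}\label{Wedge}
 \partial_\tau W=h_\nu\bigl(|\partial_\tau G|^2+\mu(\partial_\tau G)^2\bigr).
\end{equation}

The harmonic function $\Re W$ attains its maximum on $\partial D$. Suppose that
this happens on an edge. Then $\Re\partial_\tau W=0$ at that point. As $|\mu|<1$,
equation~\eqref{Wedge} yields $\partial_\tau G=0$, and hence $W'=0$ there. This
contradicts Hopf's lemma.

So the maximum is attained at a vertex. By~\eqref{Wvertex} we can then choose
$\arg C$ such that
\[
 \phi(\theta):=\arg C+(2\gamma-1)\theta\in[-\pi/2,\pi/2]\qquad
 \text{for }0\le\theta\le\alpha .
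\]
Let $w(\theta)=\mu\,e^{2i(\arg b_\gamma+\gamma\theta)}$. The leading terms
in~\eqref{Wedge} show that $e^{i\phi(\theta)}$ is a real multiple of
$1+w(\theta)$ for $\theta=0$ and for $\theta=\alpha$. Since $|w|<1$, the principal
argument $\operatorname{Arg}(1+w)$ lies in $(-\pi/2,\pi/2)$, so it equals $\phi$
at these two angles. Also because $|w|<1$,
\[
 \frac{d}{d\theta}\operatorname{Arg}(1+w)=2\gamma\,\Re\frac{w}{1+w}<\gamma .
\]
Therefore $(2\gamma-1)\alpha=\phi(\alpha)-\phi(0)<\gamma\alpha$, that is,
$\gamma<1$. This contradicts~\eqref{big}, and so $\dd=0$.
\end{proof}

\section{Lipschitz stability for the polygon and its conductivity}\label{sec:lip}
We use the a priori class of~\cite{BF,Han}. For $N\ge3$ and $\delta>0$ let
$\B_{N,\delta}$ consist of the admissible polygons with at most $N$ vertices for
which
\begin{itemize}
\item[(i)] each vertex has distance at least $\delta$ from the edges that do not
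end there;
\item[(ii)] each interior angle differs by at least $\delta$ from $0$, $\pi$, and
$2\pi$;
\item[(iii)] $\operatorname{dist}(D,\partial\Omega)\ge\delta$.
\end{itemize}
Let $I_\delta=\{k\in[\delta,1/\delta]:|k-1|\ge\delta\}$. For each $n$, the
parameter vectors $\xx$ of the $n$-gons in $\B_{N,\delta}$ with $k\in I_\delta$
form a compact set. If $D$ and $\tD$ both have $n$ vertices, we measure their
distance by Hanke's metric
\[
 d(D,\tD)=\min_{l}\,\max_{j}|x_{j+l}-\tilde x_j|,
\]
with indices taken modulo $n$. It dominates the Hausdorff distance
$d_H(\partial D,\partial\tD)$. If the numbers of vertices differ, we put
$d(D,\tD)=d_H(\partial D,\partial\tD)$.

\begin{theorem}\label{thm:main}
Let $f\in L^2_\diamond(\partial\Omega)\setminus\{0\}$. There are constants
$\ell,\varepsilon>0$, which depend only on $N$, $\delta$, $\Omega$, $\Sigma$, and
$f$, such that the estimate
\begin{equation}\label{lip}
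 d(D,\tD)+|k-\tilde k|\le
 \ell\,\|\Lambda_f(D,k)-\Lambda_f(\tD,\tilde k)\|_{L^2(\Sigma)}
\end{equation}
has the following range of validity.
\begin{itemize}
\item[(a)] If $f$ is not expandable, in particular if $f$ has a jump, then
\eqref{lip} holds for all $D,\tD\in\B_{N,\delta}$ and all $k,\tilde k\in I_\delta$.
\item[(b)] For arbitrary $f$, it holds for all $D,\tD\in\B_{N,\delta}$ and
$k,\tilde k\in I_\delta$ with $d(D,\tD)+|k-\tilde k|\le\varepsilon$.
\end{itemize}
\end{theorem}

\begin{proof}
If (a) or (b) fails, then there are $(D_m,k_m)$ and $(\tD_m,\tilde k_m)$ in
$\B_{N,\delta}\times I_\delta$, with parameter vectors $\xx_m$ and
$\tilde\xx_m$, such that
\begin{equation}\label{fail}
 \|\Lambda_f(\xx_m)-\Lambda_f(\tilde\xx_m)\|_{L^2(\Sigma)}<\frac{\rho_m}m,\qquad
 \rho_m=d(D_m,\tD_m)+|k_m-\tilde k_m| .
\end{equation}
In case (b) we may also require that $\rho_m\le1/m$. After passing to a
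subsequence, the number of vertices is constant in each of the two sequences,
and $\xx_m\to\xx$, $\tilde\xx_m\to\tilde\xx$. Since $\rho_m$ is bounded,
$\Lambda_f(\xx)=\Lambda_f(\tilde\xx)$.

The two limits describe the same polygon and the same conductivity. In case (a)
this follows from Theorem~\ref{thm:unique}, and in case (b) from $\rho_m\to0$.
No angle degenerates in the limit, so the numbers of vertices agree, and after a
cyclic renumbering we have $\xx=\tilde\xx$.

We use the norm $\|(\dd,\dot k)\|=\max_j|d_j|+|\dot k|$. By
Theorem~\ref{thm:linear}, the linear map $\Lambda_f'(\xx)$ is bounded below by
some $c>0$. As $\Lambda_f'$ is continuous,
\[
 \Lambda_f(\xx_m)-\Lambda_f(\tilde\xx_m)
 =\Lambda_f'(\xx)(\xx_m-\tilde\xx_m)+o(\|\xx_m-\tilde\xx_m\|).
\]
For large $m$ the norm of this difference is at least
$\frac c2\|\xx_m-\tilde\xx_m\|\ge\frac c2\rho_m$, which contradicts~\eqref{fail}.
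\end{proof}

Part (a) cannot be extended to all nonzero currents. The following example is a
polygonal counterpart of the familiar one with concentric disks. It relies on
the fact that solutions can be reflected around a right-angled corner, which is
also the mechanism behind nonscattering squares; cf.~\cite{CVX}.

\begin{theorem}\label{thm:counter}
Let $\Omega=\{|z|<3/2\}$, $\Sigma=\partial\Omega$, $D=(-1,1)^2$,
$\tD=(-\frac14,\frac14)^2$, and $\tilde k>1$. For infinitely many $k>1$ there is a
two-dimensional space of real analytic currents $f$ with
$\Lambda_f(D,k)=\Lambda_f(\tD,\tilde k)$.
\end{theorem}

\begin{proof}
Let $X$ be the Hilbert space of real harmonic functions $w\in H^1(D)$ with
$w(-z)=-w(z)$, equipped with the inner product $\int_D\nabla w\cdot\nabla\eta$.
Put $\tilde\sigma=1+(\tilde k-1)\chi_{\tD}$, and let $\tilde w\in w+H^1_0(D)$
solve $\nabla\cdot(\tilde\sigma\nabla\tilde w)=0$ in $D$. For $w,\eta\in X$,
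\[
 \int_D\tilde\sigma\nabla\tilde w\cdot\nabla\tilde\eta
 =\int_D\tilde\sigma\nabla\tilde w\cdot\nabla\eta
 =\int_D\nabla w\cdot\nabla\eta+(\tilde k-1)\int_{\tD}\nabla\tilde w\cdot\nabla\eta .
\]
By interior estimates the map $\eta\mapsto\nabla\eta|_{\tD}$ is compact from $X$
to $L^2$. So this symmetric form is represented by $I+K$ with a compact
selfadjoint operator $K$. In addition,
\[
 \int_D\tilde\sigma|\nabla\tilde w|^2\ge\int_D|\nabla\tilde w|^2\ge\int_D|\nabla w|^2 .
\]
Equality throughout requires $\tilde w=w$ and $\nabla w=0$ in $\tD$, that is,
$w=0$. Thus $K$ is positive definite, and $I+K$ has infinitely many eigenvalues
$k>1$. The rotation by $\pi/2$ commutes with $K$, and its square is $-I$ on $X$.
Hence every eigenspace has dimension at least two.

For $w$ in the eigenspace of $k$ we have
\[
 \int_D\tilde\sigma\nabla\tilde w\cdot\nabla\eta=k\int_D\nabla w\cdot\nabla\eta
\]
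for all $\eta\in X$. Both sides vanish if $\eta\in H^1_0(D)$ or if
$\eta(-z)=\eta(z)$, so the identity holds for all $\eta\in H^1(D)$. The functions
\[
 w_e=\frac{kw-\tilde w}{k-1},\qquad w_o=\frac{k(\tilde w-w)}{k-1}
\]
are harmonic in $D$ outside the closure of $\tD$, and they satisfy
$\partial_\nu w_e=0$ and $w_o=0$ on $\partial D$ in the weak sense. Moreover,
$\tilde w=w_e+w_o$ and $w=w_e+w_o/k$.

Extend $w_e$ evenly and $w_o$ oddly across the lines $x=\pm1$ and $y=\pm1$ to the
square $(-3,3)^2$. Outside the closures of $\tD$ and of its eight mirror images
the extensions are weakly harmonic, and hence harmonic, also at the corners of
$D$. The mirror images have distance at least $7/4$ from the origin, so they
stay away from $\overline\Omega$.

Up to a constant, $\tilde u=w_e+w_o$ is therefore the potential in $\Omega$ for
$(\tD,\tilde k)$ and the analytic current $f=\partial_\nu\tilde u$. Let $u=w$ in
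$D$ and $u=\tilde u$ in $\Omega\setminus D$. On $\partial D$ we have
$w=w_e=\tilde u$ and $k\partial_\nu w=\partial_\nu w_o=\partial_\nu\tilde u$. So
$u$ is the potential for $(D,k)$ with the same current, and it has the same
boundary values. Finally, the linear map $w\mapsto f$ is injective: if $f=0$,
then $\tilde u$ is constant, and so $w=0$.
\end{proof}

\section{The case of a known conductivity}\label{sec:known}
Theorem~\ref{thm:main}(a) does not cover currents like $\cos\theta$ on a circle.
Such currents can be handled when $k$ is known. We need two published results.
The first is due to Seo~\cite{Seo}, and we use it in the form given
in~\cite[Sect.~3]{Han}. The second is the Skolem--Mahler--Lech
theorem~\cite{Lech}.

\begin{result}\label{res:seo}
Let $f\ne0$ be piecewise continuous and satisfy~\eqref{seo}, and let $u$ be the
potential for an admissible polygon. Then there is no $p\in\Omega$ for which
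$|u(x)-u(p)|/|x-p|^{3/2}$ is bounded in $\Omega$.
\end{result}

\begin{result}\label{res:sml}
If a complex linear recurrence sequence has infinitely many zeros, then it
vanishes on an infinite arithmetic progression.
\end{result}

\begin{lemma}\label{lem:rat}
Let $D\ne\tD$ be admissible polygons with $\Lambda_f(D,k)=\Lambda_f(\tD,k)$. Then
one of them has a vertex with an angle in $\pi\Q$, at which every element
$\gamma<3/2$ of the spectrum is rational.
\end{lemma}

\begin{proof}
Let $u,\tilde u$ be the two potentials. Define the active cells as in the proof
of Theorem~\ref{thm:unique}, with $E=\partial D\cup\partial\tD$, and let $p$ be a
vertex of the closed convex hull of their union. There is a small open sector
$V$ with apex $p$ and opening greater than $\pi$ in which the two conductivities
and the two potentials agree. The polygons do not coincide in a neighborhood of
$p$. Otherwise~\eqref{refl} would carry the identity $u=\tilde u$ all around $p$,
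and no active cell would border on $p$.

If $p$ were a vertex of neither polygon, then near $p$ each of them would be
empty, a half-plane, or the whole plane. Such a set is determined by its
intersection with $V$. So we may assume that $p$ is a vertex of $D$, with angle
$\alpha$ and spectrum $S$. If $p$ is not a vertex of $\tD$, then $u=\tilde u$
extends harmonically from a subsector of $V$ to a neighborhood of $p$. In this
case $S\subset\N$, and the assertion follows from~\eqref{facts} and
Lemma~\ref{lem:inf}.

Now let $p$ also be a vertex of $\tD$, with angle $\tilde\alpha$. Since
$u=\tilde u$ in $V$, the two spectra coincide. We distinguish three cases.

\emph{Case 1: $V$ contains the initial part of an edge issuing from $p$.}
This part is common to both polygons, and they lie on the same side of it. Hence
$\alpha\ne\tilde\alpha$. After reflecting the whole configuration if necessary,
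we may assume that it is the edge $\arg z=0$. Then the coefficients $b_\gamma$ of
the two potentials agree, and~\eqref{phase} gives
$\gamma(\alpha-\tilde\alpha)\in\pi\Z$ for all $\gamma\in S$.

\emph{Case 2: $V$ contains no such part, and $\alpha\ne\tilde\alpha$.}
Then $V$ lies in both polygons or in neither, so $\alpha+\tilde\alpha\ne2\pi$.
By~\eqref{exp} we have $|\sin\gamma(\pi-\alpha)|=|\sin\gamma(\pi-\tilde\alpha)|$.
Thus each $\gamma\in S$ satisfies $\gamma(\alpha-\tilde\alpha)\in\pi\Z$ or
$\gamma(2\pi-\alpha-\tilde\alpha)\in\pi\Z$.

\emph{Case 3: $V$ contains no such part, and $\alpha=\tilde\alpha$.}
For each polygon, $V$ lies in the sector of opening $\pi+|\pi-\alpha|$ between
its two edges. On $V$ the polar angles used in~\eqref{series} for $D$ and for
$\tD$ therefore differ by a constant $\vartheta$ with
$0<|\vartheta|<|\pi-\alpha|$. The coefficients of the two expansions in $V$ then
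differ by the factors $e^{i\gamma\vartheta}$. For $\gamma\notin\N$, however,
\eqref{phase} and~\eqref{bc} determine $b_\gamma$ and $c_\gamma$ up to a real
factor. Hence $\gamma\vartheta\in\pi\Z$ for all $\gamma\in S\setminus\N$.

In each case the infinite set $S$ is covered by at most two sets of the form
$\gamma_0\N$ with $\gamma_0>0$. By~\eqref{exp}, for one of these $\gamma_0$ the
linear recurrence sequence
\[
 \sin^2 m\gamma_0\pi-\mu^2\sin^2m\gamma_0(\pi-\alpha),\qquad m\in\N,
\]
has infinitely many zeros. By Theorem~\ref{res:sml} it vanishes on an arithmetic
progression. There $|\sin m\gamma_0\pi|\le|\mu|<1$, which is only possible if
$\gamma_0$ is rational. Then $\sin m\gamma_0(\pi-\alpha)$ takes only finitely many
values on the progression, so $\alpha\in\pi\Q$. In the same way
$\tilde\alpha\in\pi\Q$.

In Cases 1 and 2 it follows that $S\subset\Q$. In Case~3 there is no $\gamma\in S$
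below $3/2$. Such a $\gamma$ would not be an integer, and so
\[
 \pi\le\gamma|\vartheta|<\gamma|\pi-\alpha|<\gamma\pi<3\pi/2 .
\]
This gives $|\sin\gamma(\pi-\alpha)|<|\sin\gamma\pi|$, contrary to~\eqref{exp}.
\end{proof}

The exceptional conductivities form the countable set of algebraic numbers
\[
 \mathcal E=\Bigl\{k>0:\ \Bigl|\frac{1-k}{1+k}\Bigr|=\frac{\sin r\pi}{\sin s\pi}
 \ \text{ for some }r,s\in\Q\cap(0,1)\Bigr\}.
\]
It contains no rational numbers other than $3$ and $1/3$. To see this, note that
$2\sin r\pi$ equals $1-e^{2\pi ir}$ up to a root of unity. Its valuation at any
prime lies in $[0,1)$, except that it is $1$ at the prime $2$ when $r=1/2$. Hence
$1/2$ is the only rational quotient of two such sines in $(0,1)$.

\begin{theorem}\label{thm:known}
Let $0<k\neq1$ be fixed, and let $f\in L^2_\diamond(\partial\Omega)\setminus\{0\}$.
\begin{itemize}
\item[(a)] The map $\Lambda_f(\cdot,k)$ is injective on the set of admissible
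polygons which have no angle in $\pi\Q$.
\item[(b)] If $k\notin\mathcal E$, and if $f$ is piecewise continuous and
satisfies~\eqref{seo}, then $\Lambda_f(\cdot,k)$ is injective on the set of all
admissible polygons. Moreover, there is a constant $\ell$, depending only on
$N$, $\delta$, $k$, $\Omega$, $\Sigma$, and $f$, such that
\[
 d(D,\tD)\le\ell\,\|\Lambda_f(D,k)-\Lambda_f(\tD,k)\|_{L^2(\Sigma)}
 \qquad\text{for all }D,\tD\in\B_{N,\delta}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is immediate from Lemma~\ref{lem:rat}. For (b), suppose that two
different polygons have the same data, and let $\gamma=\min S$ at the vertex
provided by that lemma. The potential is bounded, so Theorem~\ref{res:seo}
and~\eqref{series} give $\gamma<3/2$. Hence $\gamma$ and $\alpha/\pi$ are rational,
and $\gamma$ is not an integer by~\eqref{facts}. Now~\eqref{exp} shows that
$k\in\mathcal E$, a contradiction. The Lipschitz estimate follows as in the proof
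of Theorem~\ref{thm:main}(a), with $k_m=\tilde k_m=k$ and with this uniqueness
statement in place of Theorem~\ref{thm:unique}.
\end{proof}

For known $k$, a counterexample to uniqueness from one nonzero current would
thus need both an expandable current and an angle in $\pi\Q$. We do not know
whether one exists. If none does, the proof of Theorem~\ref{thm:main} gives the
global Lipschitz estimate for known $k$ and every nonzero current.

\begin{thebibliography}{99}
\bibitem{ASS} G.~S. Alberti, S.~Sanna, and M.~Santacesaria,
\emph{Inverse problems with a single random experiment}, arXiv:2612.13517 (2026).

\bibitem{AIP} G.~Alessandrini, V.~Isakov, and J.~Powell,
\emph{Local uniqueness in the inverse conductivity problem with one measurement},
Trans. Amer. Math. Soc. 347 (1995), 3031--3041.

\bibitem{BV} V.~Bacchelli and S.~Vessella,
\emph{Lipschitz stability for a stationary 2D inverse problem with unknown
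polygonal boundary}, Inverse Problems 22 (2006), 1627--1658.

\bibitem{BFS} B.~Barcel\'o, E.~Fabes, and J.~K. Seo,
\emph{The inverse conductivity problem with one measurement: uniqueness for
convex polyhedra}, Proc. Amer. Math. Soc. 122 (1994), 183--189.

\bibitem{BFI} H.~Bellout, A.~Friedman, and V.~Isakov,
\emph{Stability for an inverse problem in potential theory},
Trans. Amer. Math. Soc. 332 (1992), 271--296.

\bibitem{BF} E.~Beretta and E.~Francini,
\emph{Global Lipschitz stability estimates for polygonal conductivity inclusions
from boundary measurements}, Appl. Anal. 101 (2022), 3536--3549.

\bibitem{BFV} E.~Beretta, E.~Francini, and S.~Vessella,
\emph{Differentiability of the Dirichlet to Neumann map under movements of
polygonal inclusions with an application to shape optimization},
SIAM J. Math. Anal. 49 (2017), 756--776.

\bibitem{Bou} L.~Bourgeois,
\emph{A remark on Lipschitz stability for inverse problems},
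C. R. Math. Acad. Sci. Paris 351 (2013), 187--190.

\bibitem{CVX} F.~Cakoni, M.~S. Vogelius, and J.~Xiao,
\emph{On the regularity of non-scattering anisotropic inhomogeneities},
Arch. Ration. Mech. Anal. 247 (2023), Paper No.~31.

\bibitem{Dai} T.~Dai,
\emph{Lipschitz stability in the simultaneous determination of polygonal
inclusions and constant conductivities}, arXiv:2604.27278 (2026).

\bibitem{FI} A.~Friedman and V.~Isakov,
\emph{On the uniqueness in the inverse conductivity problem with one
measurement}, Indiana Univ. Math. J. 38 (1989), 563--579.

\bibitem{Han} M.~Hanke,
\emph{Lipschitz stability of an inverse conductivity problem with two Cauchy data
pairs}, Inverse Problems 40 (2024), 105015; arXiv:2402.04651.

\bibitem{Han2} M.~Hanke,
\emph{On the shape derivative of polygonal inclusions in the conductivity
problem}, arXiv:2402.02793 (2024).

\bibitem{Har} B.~Harrach,
\emph{Identifying piecewise polynomial conductivities with a single boundary
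measurement}, arXiv:2612.09272 (2026).

\bibitem{Lech} C.~Lech, \emph{A note on recurring series},
Ark. Mat. 2 (1953), 417--421.

\bibitem{LT} H.~Liu and C.-H. Tsou,
\emph{Stable determination of polygonal inclusions in Calder\'on's problem by a
single partial boundary measurement}, Inverse Problems 36 (2020), 085010.

\bibitem{Seo} J.~K. Seo,
\emph{On the uniqueness in the inverse conductivity problem},
J. Fourier Anal. Appl. 2 (1996), 227--235.
\end{thebibliography}

\end{document}
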